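\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lipb}{\mathrm{Lip}_b}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Capa}{\mathrm{Cap}_\mu}

\title{Transport-information inequalities from linear to quadratic cost,
capacities and isoperimetry.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the inequalities $W_1I$ and $W_2I$, which bound a Wasserstein
distance by the Fisher information and govern the deviations of time
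averages of a reversible diffusion. We prove that $W_2I$ is exactly the
conjunction of $W_1I$ and of the Poincar\'e inequality: on every complete
weighted manifold the optimal constants satisfy
$\max(K_1,2C_P)\le K_2\le K_1+5C_P$. The analogous statement for the
entropy is known to be false. We obtain a dimension free criterion for
$W_2I$ in terms of capacities, an explicit criterion on the line and a
dimension free perturbation theorem. We also show that Talagrand's
inequality $T_2$ implies neither $W_2I$ nor $W_1I$. Finally, when the
curvature is bounded from below by an arbitrary negative constant, $W_1I$
alone yields logarithmic Sobolev and Gaussian isoperimetric inequalities.
\end{abstract}

\section{Introduction.}

Inequalities which compare a transportation cost with a measure of
information are a basic source of deviation estimates. With the relative
entropy, they describe the concentration of a probability measure and of
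its products. With the Fisher information, they describe the concentration
of time averages along the associated diffusion. Accounts of both theories
can be found in \cite{GL10,BGL14,Vil09}.

\medskip
To be specific, let $\mu=e^{-V}d\mathrm{vol}$ be a probability measure on
$\R^n$ or on a complete Riemannian manifold, and set
$\E(u)=\int|\nabla u|^2d\mu$. For $p=1,2$ we denote by $C_P$, $C_{LS}$,
$C_{T_p}$ and $K_p$ the best constants, possibly infinite, in
\begin{gather*}
\Var_\mu(u)\le C_P\,\E(u),\qquad \Ent_\mu(u^2)\le C_{LS}\,\E(u),\\
W_p(u^2\mu,\mu)^2\le C_{T_p}\Ent_\mu(u^2),\qquad
W_p(u^2\mu,\mu)\le K_p\sqrt{\E(u)},
\end{gather*}
where $\int u^2d\mu=1$ and $W_p$ is the Wasserstein distance. These are the
Poincar\'e inequality, the logarithmic Sobolev inequality, $T_p$ and
$W_pI$. The last family was introduced by Guillin, L\'eonard, Wu and Yao
\cite{GLWY}. By their work, that of Otto and Villani \cite{OV00} and that
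of Guillin, L\'eonard, Wang and Wu \cite{GLWW}, one has
\begin{equation}\label{chain}
2C_P\le C_{T_2}\le K_2\le C_{LS},\qquad C_{T_1}\le K_1\le K_2 .
\end{equation}
See also \cite{FGJ}. Let us go through what is known for each of the two
costs.

The linear cost has a direct probabilistic meaning. Let $(X_t)$ be the
diffusion generated by $L=\Delta-\nabla V\cdot\nabla$. It is shown in
\cite{GLWY} that $K_1\le K$ if and only if
\begin{equation}\label{dev}
\mathbb P_\beta\Big(\frac1t\int_0^t h(X_s)\,ds\ge\mu(h)+r\Big)
\le\Big\|\frac{d\beta}{d\mu}\Big\|_{L^2(\mu)}e^{-tr^2/K^2}
\end{equation}
for all $1$-Lipschitz $h$, all $r,t>0$ and all initial laws $\beta\ll\mu$.
The constant $K_1$ is not preserved by products.

The quadratic cost does tensorize \cite{GLWY}. In fact Lacker and Yeung
\cite{LY23} proved that $K_2\le K$ if and only if \eqref{dev} holds for
every power $\mu^{\otimes n}$. This makes $W_2I$ the relevant inequality
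for large systems; Coulomb gases are a recent example \cite{GLNW}. However
it is harder to recognize. The best available result is due to Liu
\cite{Liu17,Liu20}, who showed that $W_2I$ is equivalent to the Lyapunov
condition of Cattiaux, Guillin and Wu \cite{CGW10}, and deduced that it
survives bounded perturbations. This characterization is expressed through
the distance to a base point $x_0$. The resulting constants involve
$\int d(x_0,\cdot)^2d\mu$, which is at least $n$ for the standard Gaussian
measure on $\R^n$. So the dimension free character of $W_2I$ is lost.

\medskip
Our purpose is to determine what separates $W_2I$ from $W_1I$, that is, to
decide when \eqref{dev} passes to all products. For the entropy the
simplest guess is wrong: Gozlan's characterization of $T_2$ on the line
\cite{Goz12} shows that $T_1$ and the Poincar\'e inequality together do not
imply $T_2$. For the Fisher information we find that the spectral gap is the
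only obstruction. Theorem~\ref{main} states that, without any assumption on
the dimension or on the curvature,
\begin{equation}\label{goal}
\max(K_1,2C_P)\;\le\;K_2\;\le\;K_1+5\,C_P .
\end{equation}
The coefficient of $K_1$ is optimal. The best coefficient of $C_P$ lies
between $2$ and $5$, and we do not know its value. We also settle the
question whether $T_2$ implies $W_2I$, which to our knowledge had no answer.

The argument for \eqref{goal} has two steps. The inequality $W_1I$ bounds
the mean of a Lipschitz function $h$ under $u^2\mu$. We cut $u$ into pieces
on which $h$ is almost constant, and this turns the bound on the mean into a
bound on the second moment. Then we show that second moments of
Lipschitz functions control $W_2$, except in a linear regime which is covered
by the Poincar\'e inequality. Distances to sets of measure $1/2$ take the
place of the distance to a point, and this removes the dimension.

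\smallskip
Section~\ref{prelim} fixes the setting and recalls two links between $W_2$
and the spectral gap.

\smallskip
Section~\ref{secmain} contains a sharp Hardy type inequality, the proof of
\eqref{goal} and its consequences for products.

\smallskip
Section~\ref{seccap} is devoted to criteria. Following Maz'ya \cite{Maz85},
the Poincar\'e and logarithmic Sobolev inequalities were reduced in
\cite{BR03,BCR06} to comparisons between the measure and the capacity of
sets. We give such a reduction for $W_2I$, with universal constants. We
also compute $K_2$ on the line up to a universal factor, and show that a
bounded change of density affects $K_2$ in the same way as $C_P$ and
$C_{LS}$.

\smallskip
Section~\ref{secex} gathers examples, among which a measure satisfying $T_2$
but not $W_1I$.

\smallskip
In the last section the curvature is bounded from below by $-\kappa$. Wang
\cite{Wan97} and E.~Milman \cite{Mil10} derive logarithmic Sobolev and
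isoperimetric inequalities from Gaussian concentration, provided that it is
strong enough compared with $\kappa$. Combined with \eqref{chain}, their
results apply to $W_1I$ when $\kappa K_1<2$. We remove this restriction and
prove that $C_{LS}\le 330\,(4K_1+\kappa K_1^2)$ in all cases. A bound of this
form was known with $K_2$ in place of $K_1$ \cite{GLWY}.

\section{Transportation costs and the spectral gap.}\label{prelim}

Throughout, $M$ is a complete connected Riemannian manifold without boundary,
$d$ is its distance and $\mu=e^{-V}d\mathrm{vol}$ is a probability measure.
The function $V$ is measurable and locally bounded. It is taken smooth when
we refer to \eqref{chain}, to the diffusion or to the curvature. We write
$\mu(f)=\int f\,d\mu$, and $\|\cdot\|$ is the norm of $L^2(\mu)$. The
constants of the introduction are defined with $u$ in the space $\Lipb$ of
bounded Lipschitz functions. This space is dense in the Sobolev space
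$H^1(\mu)$ and $W_p$ is lower semicontinuous, so the inequalities extend to
$H^1(\mu)$.

A \emph{half set} is a Borel set $B$ with $\mu(B)\ge1/2$, and
$d_B=d(\cdot,B)$. If $v\in\Lipb$ vanishes on a half set, then
$\mu(v)^2\le\|v\|^2/2$ by the Cauchy--Schwarz inequality. Therefore
\begin{equation}\label{half}
\|v\|^2\le2\,\Var_\mu(v)\le2\,C_P\,\E(v).
\end{equation}
The gradient of $d_B$ vanishes almost everywhere on $B$. Applying
\eqref{half} to truncations of $d_B$, we get for every half set
\begin{equation}\label{dB}
\|d_B\|\le\sqrt{C_P},\qquad \mu(d_B)\le\sqrt{C_P/2}.
\end{equation}
Truncation also gives $\Var_\mu(h)\le C_P$ for every $1$-Lipschitz $h$.

We need the following classical facts, see \cite[Chapters 5 and 22]{Vil09}.
By Kantorovich duality, $W_2(\sigma,\sigma')^2$ is the supremum of
$\int\varphi\,d\sigma-\int\psi\,d\sigma'$ over the pairs
$\varphi,\psi\in\Lipb$ such that $\varphi(x)-\psi(y)\le d(x,y)^2$.
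Equivalently, for $t>0$,
\begin{equation}\label{dual}
\frac{W_2(\sigma,\sigma')^2}{2t}
=\sup_{\psi\in\Lipb}\Big(\int Q_t\psi\,d\sigma-\int\psi\,d\sigma'\Big),
\qquad Q_t\psi(x)=\inf_y\Big(\psi(y)+\frac{d(x,y)^2}{2t}\Big).
\end{equation}
With $Q_0\psi=\psi$, the function $Q_t\psi(x)$ is bounded, Lipschitz in
$(t,x)$ and non-increasing in $t$. It satisfies
$\partial_tQ_t\psi=-\frac12|\nabla Q_t\psi|^2$ for almost every $(t,x)$, and
also at $t=0$ wherever $\psi$ is differentiable.

Both parts of the next lemma are known. The first one is in \cite{GLWY}. For
the second one, its history and a better constant, see \cite{Liu20}. We
include short proofs since $V$ need not be smooth.

\begin{lemma}\label{known}
$(i)$ One has $2C_P\le K_2$.\\
$(ii)$ If $C_P<\infty$, every bounded probability density $f$ satisfies
$W_2(f\mu,\mu)^2\le4\,C_P\Var_\mu(f)$.
\end{lemma}

\begin{proof}
$(i)$ Let $\psi\in\Lipb$ be centred and $\theta>0$. For small $\varepsilon>0$
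put $u=\sqrt{1+\varepsilon\psi}$, so that
$\E(u)=\varepsilon^2\E(\psi)/4+o(\varepsilon^2)$. By \eqref{dual} with
$t=\theta\varepsilon$ and dominated convergence,
$$
\frac{K_2^2\,\E(u)}{2\theta\varepsilon}
\ge\int (Q_{\theta\varepsilon}\psi)(1+\varepsilon\psi)\,d\mu
=\varepsilon\Var_\mu(\psi)-\frac{\theta\varepsilon}2\,\E(\psi)+o(\varepsilon).
$$
Hence $\Var_\mu(\psi)\le\big(\frac\theta2+\frac{K_2^2}{8\theta}\big)\E(\psi)$.
Take $\theta=K_2/2$.

$(ii)$ Let $\psi\in\Lipb$ and set $G(t)=\mu(fQ_1\psi)-\mu(Q_t\psi)$ for
$t\in[0,1]$. We have to show that $G(0)\le2C_P\Var_\mu(f)$, and may assume
$G(0)>0$. The function $G$ is Lipschitz and $G'=\E(Q_t\psi)/2$ almost
everywhere. Since $Q_1\psi\le Q_t\psi$,
$$
0<G(t)\le\int(f-1)\,Q_t\psi\,d\mu\le\sqrt{2C_P\Var_\mu(f)\,G'(t)} .
$$
Thus $(-1/G)'\ge1/(2C_P\Var_\mu(f))$, and we integrate over $[0,1]$.
\end{proof}

\section{From the linear to the quadratic cost.}\label{secmain}

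\subsection{A Hardy inequality for Lipschitz weights.}

We begin with a continuous version of the IMS localization formula from the
theory of Schr\"odinger operators, see \cite[Chapter 3]{CFKS}.

\begin{lemma}\label{ims}
Let $\chi:\R\to\R$ be bounded, Lipschitz and piecewise $C^1$, with
$\int\chi^2=1$ and $\int\chi'^2<\infty$. Let $h$ be $1$-Lipschitz on $M$ and
$u\in\Lipb$. For $s\in\R$ set $u_s=u\,\chi(h-s)$. Then
$\int_\R u_s^2\,ds=u^2$ and
$$
\int_\R\E(u_s)\,ds\le\E(u)+\|u\|^2\int_\R\chi'^2 .
$$
\end{lemma}

\begin{proof}
The identity is clear. Next,
$\nabla u_s=\chi(h-s)\nabla u+u\,\chi'(h-s)\nabla h$ almost everywhere. We
take the square and integrate in $s$. The cross term disappears because
$\int\chi\chi'=0$, and $|\nabla h|\le1$.
\end{proof}

If $K_1<\infty$, then $\mu$ is at finite $W_1$ distance from a compactly
supported measure, so Lipschitz functions are integrable.

\begin{theorem}\label{hardy}
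Assume that $K_1<\infty$. For every $1$-Lipschitz function $h$ with
$\mu(h)=0$ and every $u\in\Lipb$,
\begin{equation}\label{hardyineq}
\int h^2u^2\,d\mu\le K_1^2\,\E(u)+K_1\int u^2d\mu .
\end{equation}
\end{theorem}

\begin{proof}
By homogeneity, $W_1I$ gives $|\mu(hv^2)|\le K_1\|v\|\sqrt{\E(v)}$ for all
$v\in\Lipb$. Consequently, for every real $s$,
\begin{equation}\label{linear}
\int(2sh-s^2)\,v^2d\mu\le K_1^2\,\E(v).
\end{equation}
Suppose first that $u$ has compact support. Let $\chi$ be the square root of
the centred Gaussian density of variance $\tau$, so that
$\int\chi'^2=1/(4\tau)$. Since $2sh-s^2=h^2-(h-s)^2$, we have
$$
\int_\R(2sh-s^2)\,\chi(h-s)^2\,ds=h^2-\tau .
$$
We apply \eqref{linear} to $v=u_s$ and integrate in $s$. By Fubini's theorem
and Lemma~\ref{ims},
$$
\int(h^2-\tau)\,u^2d\mu\le K_1^2\,\E(u)+\frac{K_1^2}{4\tau}\,\|u\|^2 .
$$
The choice $\tau=K_1/2$ yields \eqref{hardyineq}. In the general case we
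multiply $u$ by $\min\big(1,(2-d(x_0,\cdot)/R)_+\big)$, let $R\to\infty$ and
use monotone convergence on the left.
\end{proof}

\begin{remark}
Neither constant in \eqref{hardyineq} can be lowered. For the standard
Gaussian measure on $\R$ one has $K_1=2$. With $h(x)=x$ and
$u=g\,e^{x^2/4}$, an integration by parts shows that \eqref{hardyineq} is
the inequality $\int g'^2dx\ge0$. It is almost saturated by slowly varying
compactly supported functions $g$.
\end{remark}

\subsection{Second moments control the quadratic cost.}

For a probability measure $\sigma$ on $M$ we set
$$
R(\sigma)=\sup\Big\{\Big(\int d_B^2\,d\sigma\Big)^{1/2};\ B\text{ is a half set}\Big\}.
$$
Half sets always refer to $\mu$.

\begin{lemma}\label{median}
Any two probability measures satisfy
$W_2(\sigma,\sigma')\le R(\sigma)+R(\sigma')$.
\end{lemma}

\begin{proof}
Let $\varphi,\psi\in\Lipb$ with $\varphi(x)-\psi(y)\le d(x,y)^2$, and let
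$\theta\in(0,1)$. Consider the bounded Borel function
$$
\zeta(z)=\inf_y\Big(\psi(y)+\frac{d(z,y)^2}{1-\theta}\Big).
$$
Because $d(x,y)^2\le d(x,z)^2/\theta+d(z,y)^2/(1-\theta)$, we have for all
$x,y,z$
$$
\varphi(x)\le\zeta(z)+\frac{d(x,z)^2}{\theta},\qquad
\psi(y)\ge\zeta(z)-\frac{d(z,y)^2}{1-\theta}.
$$
Let $m$ be a median of $\zeta$ under $\mu$. Both $B=\{\zeta\le m\}$ and
$B'=\{\zeta\ge m\}$ are half sets. Letting $z$ range over $B$ in the first
inequality and over $B'$ in the second, we find
$\varphi\le m+d_B^2/\theta$ and $\psi\ge m-d_{B'}^2/(1-\theta)$. By duality,
$$
W_2(\sigma,\sigma')^2\le\frac{R(\sigma)^2}{\theta}+\frac{R(\sigma')^2}{1-\theta}.
$$
The infimum over $\theta$ of the right-hand side is $(R(\sigma)+R(\sigma'))^2$.
\end{proof}

All our upper bounds on $K_2$ go through the following quantity. When
$C_P<\infty$, let
$$
\Theta=\sup\big\{\|hw\|;\ h\text{ is $1$-Lipschitz},\ \mu(h)=0,\
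w\in\Lipb,\ \E(w)\le1,\ \|w\|^2\le C_P\big\}.
$$
The idea of subtracting a constant from $u$ and bounding the remainder by a
weighted inequality appears in \cite{Liu20}, where the weight is the squared
distance to a point.

\begin{proposition}\label{theta}
If $C_P<\infty$, then $K_2\le\Theta+\frac92\,C_P$.
\end{proposition}

\begin{proof}
Let $u\in\Lipb$ with $\|u\|=1$. We may assume that $u\ge0$ and $\E(u)>0$. Put
$$
m=\mu(u)>0,\qquad w=(u-m)_+,\qquad g=u^2-w^2\ge0,\qquad a=\mu(g)=1-\|w\|^2 .
$$
Then
\begin{equation}\label{wbounds}
\E(w)\le\E(u),\qquad \|w\|^2\le\Var_\mu(u)=1-m^2\le C_P\,\E(u).
\end{equation}
In particular $a\ge m^2$. The cost $W_2^2$ is convex in each measure, so
\begin{equation}\label{split}
W_2(u^2\mu,\mu)^2\le a\,W_2\Big(\frac ga\,\mu,\mu\Big)^2
+\|w\|^2\,W_2\Big(\frac{w^2}{\|w\|^2}\,\mu,\mu\Big)^2 .
\end{equation}

We have $\nabla g=2\min(u,m)\nabla u$, whence
$\Var_\mu(g)\le4m^2C_P\,\E(u)$. By Lemma~\ref{known}$(ii)$ the first term of
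\eqref{split} is at most
$$
\frac{4\,C_P\Var_\mu(g)}{a}\le16\,C_P^2\,\E(u).
$$

By \eqref{wbounds}, the function $w/\sqrt{\E(u)}$ is admissible in the
definition of $\Theta$. So for every half set $B$, using \eqref{dB},
$$
\|d_Bw\|\le\|(d_B-\mu(d_B))w\|+\mu(d_B)\|w\|
\le\Big(\Theta+\frac{C_P}{\sqrt2}\Big)\sqrt{\E(u)} .
$$
Moreover $\|w\|R(\mu)\le C_P\sqrt{\E(u)}$. By Lemma~\ref{median}, the second
term of \eqref{split} is at most $(\Theta+bC_P)^2\,\E(u)$, where
$b=1+1/\sqrt2$. Altogether,
$$
K_2\le\sqrt{(\Theta+bC_P)^2+16\,C_P^2}\le\Theta+\sqrt{b^2+16}\;C_P ,
$$
and $b^2+16<19<(9/2)^2$.
\end{proof}

\subsection{The main theorem and tensorization.}

\begin{theorem}\label{main}
The measure $\mu$ satisfies $W_2I$ if and only if it satisfies $W_1I$ and a
Poincar\'e inequality. More precisely,
$$
\max(K_1,2C_P)\le K_2\le K_1+5\,C_P .
$$
\end{theorem}

\begin{proof}
The lower bound follows from $W_1\le W_2$ and Lemma~\ref{known}$(i)$. If $K_1$
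and $C_P$ are finite, Theorem~\ref{hardy} gives
$\Theta\le\sqrt{K_1^2+K_1C_P}\le K_1+C_P/2$. We conclude by
Proposition~\ref{theta}.
\end{proof}

\begin{corollary}\label{product}
For $1\le i\le n$ let $\mu_i$ be a probability measure with smooth positive
density on a complete connected manifold $M_i$, and set
$$
K=\max_i\big(K_1(\mu_i)+5\,C_P(\mu_i)\big).
$$
On the Riemannian product, the measure $\mu_1\otimes\dots\otimes\mu_n$
satisfies the deviation inequality \eqref{dev} with the constant $K$, as well
as $C_{T_2}\le K$.
\end{corollary}

\begin{proof}
The constant $K_2$ of a product is at most the largest of those of its
factors \cite{GLWY}, hence at most $K$. Now use \eqref{chain} and the
equivalence between $K_1\le K$ and \eqref{dev}.
\end{proof}

\begin{remark}
Let $\varrho\le d$ be another distance on $M$, for instance
$\min(d,d^\gamma)$ with $0<\gamma<1$. Define $K_1$ and $K_2$ from $\varrho$,
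and keep the same $\E$. Then $K_2\le K_1+5C_P$ still holds, with the same
proof. Indeed, functions which are $1$-Lipschitz for $\varrho$ have gradient
at most $1$, Lemma~\ref{median} only uses the triangle inequality, and the
cost in Lemma~\ref{known}$(ii)$ can only decrease.
\end{remark}

\section{Criteria.}\label{seccap}

\subsection{Measure, capacity and distance.}

We use the capacity with respect to a probability measure of Barthe and
Roberto \cite{BR03} and of Barthe, Cattiaux and Roberto \cite{BCR06}. For a
Borel set $A$ with $0<\mu(A)\le1/2$, it is
$$
\Capa(A)=\inf\{\E(v);\ v\in\Lipb,\ v\ge1\text{ on }A,\ \mu(v=0)\ge1/2\},
$$
with $\inf\emptyset=+\infty$. We measure how far $A$ lies from the bulk of
$\mu$ by
$$
\delta(A)=\sup\{d(A,B);\ B\text{ is a half set}\}.
$$

\begin{theorem}\label{capacity}
Let $D$ be the smallest constant such that every Borel set with
$0<\mu(A)\le1/2$ satisfies
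$$
\mu(A)\,\delta(A)^2\le D\,\Capa(A).
$$
Then
$$
\max\big(\tfrac12\sqrt D,\,2C_P\big)\le K_2\le5\sqrt D+9\,C_P .
$$
\end{theorem}

\begin{proof}
Assume that $K_2<\infty$. Let $B$ be a half set and let $v\in\Lipb$ vanish on
some half set. Theorem~\ref{hardy}, together with \eqref{half} and
\eqref{dB}, gives
\begin{equation}\label{necessary}
\|d_Bv\|\le\Big(\sqrt{K_1^2+2K_1C_P}+C_P\Big)\sqrt{\E(v)}
\le(K_1+2C_P)\sqrt{\E(v)}\le2K_2\sqrt{\E(v)} .
\end{equation}
If $v\ge1$ on $A$, the left-hand side is at least $d(A,B)\sqrt{\mu(A)}$. This
proves the lower bound.

Assume now that $D$ and $C_P$ are finite. We first run Maz'ya's level set
argument \cite{Maz85}, in the dyadic form used in \cite{BCR06}. Let
$v\in\Lipb$ vanish outside a set which lies at distance at least $r>0$ from a
half set, and put $A_k=\{|v|\ge2^k\}$ for $k\in\mathbb Z$. If $\mu(A_k)>0$,
then $\delta(A_k)\ge r$, and $\min\big(1,(2^{1-k}|v|-1)_+\big)$ is admissible
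for $\Capa(A_k)$. Hence
$$
r^2\mu(A_k)\le D\,4^{1-k}\int_{\{2^{k-1}<|v|<2^k\}}|\nabla v|^2d\mu .
$$
As $\|v\|^2\le\sum_k(4^{k+1}-4^k)\mu(A_k)$, we obtain
\begin{equation}\label{mazya}
r^2\|v\|^2\le12\,D\,\E(v).
\end{equation}

Next we localize. Let $h$ be $1$-Lipschitz with median $0$, and let
$w\in\Lipb$ satisfy $\E(w)\le1$ and $\|w\|^2\le C_P$. Set
$\tau=\frac\pi2\sqrt{C_P}$ and
$$
\chi(x)=\tau^{-1/2}\cos\Big(\frac{\pi x}{2\tau}\Big)\mathbf 1_{|x|\le\tau},
\qquad\text{so that}\qquad\int\chi^2=1,\quad\int\chi'^2=\frac1{C_P}.
$$
The function $w_s=w\,\chi(h-s)$ vanishes outside $\{|h-s|<\tau\}$. When
$|s|>\tau$, this set is at distance at least $|s|-\tau$ from one of the half
sets $\{h\le0\}$ and $\{h\ge0\}$. Furthermore $|h|-2\tau\le|s|-\tau$ on it.
So \eqref{mazya} shows that for every $s$,
$$
\int(|h|-2\tau)_+^2\,w_s^2\,d\mu\le(|s|-\tau)_+^2\,\|w_s\|^2\le12\,D\,\E(w_s).
$$
Integrating in $s$ with Lemma~\ref{ims}, we get
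$\|(|h|-2\tau)_+w\|^2\le24D$, and therefore $\|hw\|\le5\sqrt D+\pi C_P$. A mean
and a median differ by at most a standard deviation, so
$|\mu(h)|\le\sqrt{C_P}$. It follows that $\Theta\le5\sqrt D+(\pi+1)C_P$, and
Proposition~\ref{theta} applies.
\end{proof}

\begin{remark}
On $\R^n$, the Poincar\'e inequality amounts to $\Capa(A)\ge c\,\mu(A)$, and
the logarithmic Sobolev inequality to
$\Capa(A)\ge c\,\mu(A)\log(1/\mu(A))$, see \cite{BR03,BCR06}. By
Theorem~\ref{capacity}, $W_2I$ amounts to
$$
\Capa(A)\ge c\,\mu(A)\big(1+\delta(A)^2\big).
$$
Thus the logarithmic Sobolev inequality asks for a large ratio of capacity to
measure on all small sets, while $W_2I$ asks for it only on remote ones.
\end{remark}

\subsection{Measures on the line.}

Here $d\mu=\rho\,dx$ on $\R$, with $\log\rho$ locally bounded and median $0$.
For $j=0,2$ set
$$
S_j=\max\Big(\sup_{x>0}\int_x^{\infty}|y|^j\,d\mu(y)\int_0^x\frac1\rho\ ,\
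\sup_{x<0}\int_{-\infty}^x|y|^j\,d\mu(y)\int_x^0\frac1\rho\Big).
$$
Muckenhoupt's theorem \cite{Muc72}, applied on each half-line, states that
every Lipschitz function $w$ satisfies
\begin{equation}\label{muck}
\int|x|^j\,(w-w(0))^2\,d\mu\le4S_j\,\E(w).
\end{equation}
The next result is the counterpart for $W_2I$ of the Bobkov--G\"otze
criterion \cite{BG99}. Its qualitative content can also be deduced from
\eqref{muck} and \cite{Liu17}.

\begin{theorem}\label{line}
One has $\max\big(S_0,\tfrac12\sqrt{S_2}\big)\le K_2\le2\sqrt{S_2}+30\,S_0$.
\end{theorem}

\begin{proof}
Fix $x>0$, let $r=\int_0^x1/\rho$ and $v(y)=\int_0^{\min(y_+,x)}1/\rho$. Then
$\E(v)=r$ and $v=r$ on $[x,\infty)$. We insert $v$ in \eqref{half}, and in
\eqref{necessary} with $B=(-\infty,0]$. The same can be done on the negative
side. This gives $S_0\le2C_P\le K_2$ and $S_2\le4K_2^2$.

Conversely, \eqref{muck} yields $C_P\le4S_0$ and
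$\sigma:=\|x\|\le2\sqrt{S_0}$. Let $h$ and $w$ be as in the definition of
$\Theta$. Then $|h(x)|\le|x|+\sigma$, $\|w\|\le2\sqrt{S_0}$ and
$|w(0)|\le\|w\|+\|w-w(0)\|\le4\sqrt{S_0}$. Hence
$$
\|hw\|\le\|x\,(w-w(0))\|+\sigma\big(|w(0)|+\|w\|\big)\le2\sqrt{S_2}+12\,S_0 .
$$
Proposition~\ref{theta} finishes the proof.
\end{proof}

\subsection{Bounded perturbations.}

The following analogue of the Holley--Stroock lemma \cite{HS87} is a
dimension free form of the stability theorem of \cite{Liu17}.

\begin{theorem}\label{perturb}
Let $\tilde\mu=g\mu$ be a probability measure with
$\sup g\le\omega\inf g$. Then
$$
K_2(\tilde\mu)\le\omega\big(K_1(\mu)+6\,C_P(\mu)\big)\le4\,\omega\,K_2(\mu).
$$
\end{theorem}

\begin{proof}
We write $K_1$ and $C_P$ for the constants of $\mu$, which we assume finite.
Since the variance of $u$ is the infimum over $c$ of the mean of $(u-c)^2$,
we have $C_P(\tilde\mu)\le\omega C_P$. Let $h$ be $1$-Lipschitz with
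$\mu(h)=0$. As $\sup g\le\omega$, we have
$\tilde\mu(h)^2\le\omega\mu(h^2)\le\omega C_P$. Let $w\in\Lipb$ satisfy
$\tilde\mu(|\nabla w|^2)\le1$ and $\tilde\mu(w^2)\le\omega C_P$. Changing the
measure on both sides of \eqref{hardyineq},
$$
\tilde\mu(h^2w^2)\le\omega\,(K_1^2+\omega K_1C_P)\le\omega^2(K_1+C_P/2)^2 .
$$
After recentring $h$ under $\tilde\mu$, this shows that
$\Theta(\tilde\mu)\le\omega(K_1+C_P/2)+\omega C_P$. We apply
Proposition~\ref{theta} to $\tilde\mu$, and then the lower bound of
Theorem~\ref{main} to $\mu$.
\end{proof}

\section{Examples.}\label{secex}

We first separate $W_2I$ from Talagrand's inequality. As in \cite{Goz12}, we
view a measure on the line as a monotone image of the exponential
distribution $d\nu=\frac12e^{-|y|}dy$. Talagrand \cite{Tal96} proved that, for
a universal constant $C_0$, every probability measure $f\nu$ can be coupled
with $\nu$ by a pair $(Y,Y')$ such that
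\begin{equation}\label{tal}
\mathbb E\min\big(|Y-Y'|,|Y-Y'|^2\big)\le C_0\,\Ent_\nu(f).
\end{equation}

\begin{theorem}\label{counter}
There is a symmetric probability measure on $\R$, with density locally bounded
away from $0$ and $\infty$, such that $C_{T_2}<\infty$ and $K_1=K_2=\infty$.
\end{theorem}

\begin{proof}
Let $T$ be the odd increasing bijection of $\R$ with
$$
T'(y)=\frac1{2\sqrt{1+|y|}}+\sum_{k\ge1}\mathbf 1_{[k^2,k^2+1]}(|y|),
$$
and let $\mu$ be the image of $\nu$ under $T$. Clearly $T'\le3/2$. Consider an
interval of length $r\ge1$. The first term of $T'$ has integral at most
$\sqrt{2r}$ on it. For each sign, the interval meets at most $\sqrt{r+1}+1$ of
the segments $\pm[k^2,k^2+1]$. So $T$ increases on it by at most
$(2+3\sqrt2)\sqrt r\le7\sqrt r$. Thus
$$
|T(y)-T(y')|^2\le49\min\big(|y-y'|,|y-y'|^2\big).
$$
Relative entropy is invariant under the bijection $T$, and \eqref{tal} gives
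$C_{T_2}(\mu)\le49\,C_0$.

The density of $\mu$ at $T(y)$ is $e^{-|y|}/(2T'(y))$. Let $x_k=T(k^2)$. Since
$1\le T'\le3/2$ on $[k^2,k^2+1]$, this density varies by a factor at most
$3e/2<5$ on $[x_k,x_k+1]$. Let $u_k$ be proportional to $\sin\pi(x-x_k)$ on this
interval and zero elsewhere, with $\|u_k\|=1$. Then $\E(u_k)\le5\pi^2$. On the
other hand $\mu$ is centred, so $W_1(u_k^2\mu,\mu)\ge x_k\to\infty$.
\end{proof}

\begin{example}\label{nolsi}
That $W_2I$ is weaker than the logarithmic Sobolev inequality can be read from
\cite{CGW10,Liu17}. Theorem~\ref{line} provides a quick example. Let
$\rho(x)=Z^{-1}g(|x|)e^{-x^2/2}$ with $g(x)=\exp(-\lfloor x\rfloor^3)$. As $g$
is non-increasing, $S_0$ and $S_2$ are at most their Gaussian values. Hence
$K_2<\infty$. Let $v_k=e^{x^2/4}\sin\pi(x-k)$ on $[k,k+1]$ and $v_k=0$
elsewhere. Then $\E(v_k)\le(\pi+\frac{k+1}2)^2\|v_k\|^2$. By Jensen's
inequality,
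$$
\Ent_\mu(v_k^2)\ge\|v_k\|^2\log\frac1{\mu([k,k+1])}\ge(k^3+\log Z)\,\|v_k\|^2 ,
$$
so that $C_{LS}=\infty$.
\end{example}

\begin{example}
Each of $K_1$ and $C_P$ can dominate the other in Theorem~\ref{main}.

Take $\rho$ proportional to $e^{-|x|-\varepsilon x^2}$ with
$0<\varepsilon<1$. The comparison of Example~\ref{nolsi} gives $K_2<\infty$.
The same comparison with $\nu$ gives $S_0\le1$, so $C_P\le4$. A sine bump on
$[1/\varepsilon,1/\varepsilon+1]$ shows that $K_1\ge c/\varepsilon$. Hence the
coefficient of $K_1$ in the upper bound cannot be less than $1$.

If $M$ has finite diameter $\ell$, then for $u\ge0$ with $\|u\|=1$,
$$
W_1(u^2\mu,\mu)\le\tfrac\ell2\,\|u-1\|\,\|u+1\|=\ell\sqrt{\Var_\mu(u)} .
$$
Thus $K_1\le\ell\sqrt{C_P}$. On the circle, the double well densities
proportional to $e^{-N\cos2x}$ have $C_P\to\infty$ as $N\to\infty$, so
$K_1/C_P\to0$. Hence the coefficient of $C_P$ cannot be less than $2$.
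\end{example}

\section{Isoperimetric inequalities.}

From now on $V$ is smooth and $\mathrm{Ric}+\nabla^2V\ge-\kappa$ for some
$\kappa\ge0$. Let $P_t=e^{tL}$. We use the reverse local logarithmic Sobolev
inequality \cite[Theorem 5.5.2]{BGL14}: for $f$ measurable and bounded between
two positive constants,
\begin{equation}\label{reverse}
c(t)\,\frac{|\nabla P_tf|^2}{P_tf}\le P_t(f\log f)-P_tf\log P_tf,
\qquad c(t)=\int_0^te^{-2\kappa s}ds .
\end{equation}
Observe that $1/c(t)\le1/t+2\kappa$.

The HWI inequality of Otto and Villani \cite{OV00} bounds $\Ent_\mu(u^2)$ by
$2W_2\sqrt{\E(u)}+\frac\kappa2W_2^2$, where $W_2=W_2(u^2\mu,\mu)$. We show that
$W_1$ is enough if one only wants to bound the measure of the support of $u$.
The function $\sqrt{-\log P_tf}$ used below is a familiar tool, see Hino and
Ram\'irez \cite{HR03} and Ledoux \cite{Led11}.

\begin{proposition}\label{hwi}
Let $u\in\Lipb$ with $\|u\|=1$ and $a:=\mu(u\ne0)\le1/2$. Put
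$W=W_1(u^2\mu,\mu)$. Then
$$
\log\frac1a\le24\,W\sqrt{\E(u)}+6\,\kappa\,W^2 .
$$
\end{proposition}

\begin{proof}
Both $W$ and $\E(u)$ are positive, and we may assume $W<\infty$. For
$\varepsilon\in(0,1)$ let $f=\varepsilon+(1-\varepsilon)\mathbf 1_{\{u\ne0\}}$.
Fix $t>0$. Then $\varepsilon\le P_tf<1$, and $h=\sqrt{-\log P_tf}$ is smooth and
bounded. As $f\log f\le0$, \eqref{reverse} gives
$|\nabla(h^2)|^2\le h^2/c(t)$. Therefore
\begin{equation}\label{lip}
|\nabla h|\le\frac1{2\sqrt{c(t)}}\le\frac1{2\sqrt t}+\sqrt{\frac\kappa2}.
\end{equation}

The function $h$ is small under $u^2\mu$. Indeed for $s>0$, an integration by
parts gives
$$
\frac d{ds}\int u^2(-\log P_sf)\,d\mu
=\int\Big(2u\,\nabla u\cdot\nabla\log P_sf-u^2|\nabla\log P_sf|^2\Big)d\mu
\le\E(u).
$$
Since $u^2\log f=0$, we get $\mu(u^2h^2)\le t\,\E(u)$, hence
$\mu(u^2h)\le\sqrt{t\,\E(u)}$. Together with \eqref{lip}, and for
$t=W/(2\sqrt{\E(u)})$, this yields
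\begin{equation}\label{upper}
\mu(h)\le\sqrt{t\,\E(u)}+\frac W{2\sqrt t}+W\sqrt{\frac\kappa2}
=\Big(2W\sqrt{\E(u)}\Big)^{1/2}+W\sqrt{\frac\kappa2}.
\end{equation}

On the other hand $h$ is large under $\mu$. On $(0,1]$ we have
$\sqrt{\log(1/x)}\ge\sqrt{\log(2/x)}-\sqrt{\log2}$. The right-hand side is
convex there, because $\log(2/x)\ge1/2$. By Jensen's inequality,
$$
\mu(h)\ge\sqrt{\log(2/\mu(f))}-\sqrt{\log2}.
$$
When $\varepsilon\to0$ this lower bound tends to
$\sqrt{\log(1/a)+\log2}-\sqrt{\log2}$. Since $\log(1/a)\ge\log2$, the limit is at
least $(\sqrt2-1)\sqrt{\log(1/a)}$. We compare with \eqref{upper}, take squares
and use $(\sqrt2-1)^{-2}<6$.
\end{proof}

\begin{theorem}\label{lsi}
If $\mathrm{Ric}+\nabla^2V\ge-\kappa$ and $K_1<\infty$, then
$$
K_1\le K_2\le C_{LS}\le330\,\big(4K_1+\kappa K_1^2\big).
$$
\end{theorem}

\begin{proof}
Only the last inequality is not contained in \eqref{chain}. Let
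$\Lambda=24K_1+6\kappa K_1^2$. By Proposition~\ref{hwi}, every $v\in\Lipb$ with
$0<\mu(v\ne0)\le1/2$ satisfies the Faber--Krahn type inequality
\begin{equation}\label{fk}
\|v\|^2\log\frac1{\mu(v\ne0)}\le\Lambda\,\E(v).
\end{equation}
The rest is the truncation method of \cite{BCLS}. Applying \eqref{fk} to the
positive and negative parts of a function minus its median, we get
$C_P\le\Lambda/\log2$.

Let $u\in\Lipb$ be non-negative with $\|u\|=1$. For $k\ge1$ set
$v_k=\min\big((u-2^k)_+,2^k\big)$. Then $\mu(v_k\ne0)\le4^{-k}$, and $v_k=2^k$ on
$\{u\ge2^{k+1}\}$. So \eqref{fk} gives
$$
k\,4^k\,(\log4)\,\mu(u\ge2^{k+1})\le\Lambda\,\E(v_k).
$$
We split $M$ into $\{u<4\}$ and the sets $\{2^{k+1}\le u<2^{k+2}\}$. Since
$k+2\le3k$ and $\sum_k\E(v_k)\le\E(u)$,
$$
\Ent_\mu(u^2)\le\log16+\sum_{k\ge1}(k+2)\,4^{k+2}(\log4)\,\mu(u\ge2^{k+1})
\le\log16+48\,\Lambda\,\E(u).
$$
By homogeneity, $\Ent_\mu(u^2)\le48\Lambda\,\E(u)+\|u\|^2\log16$ for all
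$u\in\Lipb$. Finally Rothaus' lemma \cite{Rot85} states that
$\Ent_\mu(u^2)\le\Ent_\mu((u-\mu(u))^2)+2\Var_\mu(u)$. It gives
$C_{LS}\le48\Lambda+(2+\log16)\,C_P\le55\,\Lambda$.
\end{proof}

The boundary measure of a Borel set $A$ is
$\mu^+(A)=\liminf_{r\to0^+}\big(\mu(d_A\le r)-\mu(A)\big)/r$. Under our
curvature assumption, Bakry and Ledoux \cite{BL96} (see also
\cite[Theorem 5.3]{Led04}) proved that for a universal constant $c_0>0$ and
$0<\mu(A)\le1/2$,
\begin{equation}\label{bl}
\mu^+(A)\ge\frac{c_0}{\sqrt{C_{LS}\,(1+\kappa C_{LS})}}\;
\mu(A)\sqrt{\log\frac1{\mu(A)}} .
\end{equation}

\begin{corollary}\label{iso}
There is a universal constant $c>0$ with the following property. Assume that
$\mathrm{Ric}+\nabla^2V\ge-\kappa$ and that the diffusion satisfies \eqref{dev}
with a constant $K$. Then every Borel set with $0<\mu(A)\le1/2$ satisfies
$$
\mu^+(A)\ge\frac{c}{\sqrt{K\,(1+\kappa K)^3}}\;\mu(A)\sqrt{\log\frac1{\mu(A)}} .
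$$
The same inequality holds for $\mu^{\otimes n}$, for every $n$.
\end{corollary}

\begin{proof}
We have $K_1\le K$, so Theorem~\ref{lsi} gives $C_{LS}\le1320\,K(1+\kappa K)$.
Then $1+\kappa C_{LS}\le1320\,(1+\kappa K)^2$, and we apply \eqref{bl}. Neither
$C_{LS}$ nor the curvature bound changes when $\mu$ is replaced by
$\mu^{\otimes n}$.
\end{proof}

We end with a summary. For every smooth $V$,
$$
\text{log-Sobolev}\ \Longrightarrow\ W_2I\ \Longleftrightarrow\
\big(W_1I\text{ and Poincar\'e}\big)\ \Longrightarrow\ T_2 ,
$$
with dimension free constants. Example~\ref{nolsi} and Theorem~\ref{counter}
give measures on the line for which the converses of the two outer implications
fail. As soon as the curvature is bounded from below, $W_1I$, $W_2I$ and the
logarithmic Sobolev inequality are equivalent, and each of them yields Gaussian
isoperimetry.

\begin{thebibliography}{99}

\bibitem{BCLS} D. Bakry, T. Coulhon, M. Ledoux and L. Saloff-Coste.
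Sobolev inequalities in disguise.
\emph{Indiana Univ. Math. J.} 44 (1995).

\bibitem{BGL14} D. Bakry, I. Gentil and M. Ledoux.
\emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.

\bibitem{BL96} D. Bakry and M. Ledoux.
L\'evy--Gromov's isoperimetric inequality for an infinite dimensional diffusion
generator. \emph{Invent. Math.} 123 (1996).

\bibitem{BCR06} F. Barthe, P. Cattiaux and C. Roberto.
Interpolated inequalities between exponential and Gaussian, Orlicz
hypercontractivity and isoperimetry. \emph{Rev. Mat. Iberoam.} 22 (2006).

\bibitem{BR03} F. Barthe and C. Roberto.
Sobolev inequalities for probability measures on the real line.
\emph{Studia Math.} 159 (2003).

\bibitem{BG99} S. G. Bobkov and F. G\"otze.
Exponential integrability and transportation cost related to logarithmic
Sobolev inequalities. \emph{J. Funct. Anal.} 163 (1999).

\bibitem{CGW10} P. Cattiaux, A. Guillin and L. Wu.
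A note on Talagrand's transportation inequality and logarithmic Sobolev
inequality. \emph{Probab. Theory Related Fields} 148 (2010).

\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon.
\emph{Schr\"odinger Operators, with Application to Quantum Mechanics and Global
Geometry}. Springer, 1987.

\bibitem{FGJ} J. Fontbona, N. Gozlan and J.-F. Jabir.
A variational approach to some transport inequalities. arXiv:1508.07642.

\bibitem{Goz12} N. Gozlan.
Transport-entropy inequalities on the line.
\emph{Electron. J. Probab.} 17 (2012). arXiv:1203.0326.

\bibitem{GL10} N. Gozlan and C. L\'eonard.
Transport inequalities. A survey.
\emph{Markov Process. Related Fields} 16 (2010).

\bibitem{GLWW} A. Guillin, C. L\'eonard, F.-Y. Wang and L. Wu.
Transportation-information inequalities for Markov processes (II): relations
with other functional inequalities. arXiv:0902.2101.

\bibitem{GLWY} A. Guillin, C. L\'eonard, L. Wu and N. Yao.
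Transportation-information inequalities for Markov processes.
\emph{Probab. Theory Related Fields} 144 (2009). arXiv:0706.4193.

\bibitem{GLNW} A. Guillin, W. Liu, B. Nectoux and L. Wu.
From one particle to $N$ particles: uniform transport-information and
log-Sobolev inequalities for Coulomb gases on the torus. arXiv:2610.35350.

\bibitem{HR03} M. Hino and J. A. Ram\'irez.
Small-time Gaussian behavior of symmetric diffusion semigroups.
\emph{Ann. Probab.} 31 (2003).

\bibitem{HS87} R. Holley and D. Stroock.
Logarithmic Sobolev inequalities and stochastic Ising models.
\emph{J. Statist. Phys.} 46 (1987).

\bibitem{LY23} D. Lacker and L. C. Yeung.
A characterization of transportation-information inequalities for Markov
processes in terms of dimension-free concentration.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 59 (2023).

\bibitem{Led04} M. Ledoux.
Spectral gap, logarithmic Sobolev constant, and geometric bounds.
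In \emph{Surveys in Differential Geometry IX}. International Press, 2004.

\bibitem{Led11} M. Ledoux.
From concentration to isoperimetry: semigroup proofs.
\emph{Contemp. Math.} 545 (2011).

\bibitem{Liu17} Y. Liu.
A new characterization of quadratic transportation-information inequalities.
\emph{Probab. Theory Related Fields} 168 (2017). arXiv:1506.02489.

\bibitem{Liu20} Y. Liu.
The Poincar\'e inequality and quadratic transportation-variance inequalities.
\emph{Electron. J. Probab.} 25 (2020). arXiv:1902.04196.

\bibitem{Maz85} V. G. Maz'ya. \emph{Sobolev Spaces}. Springer, 1985.

\bibitem{Mil10} E. Milman.
Isoperimetric and concentration inequalities: equivalence under curvature lower
bound. \emph{Duke Math. J.} 154 (2010).

\bibitem{Muc72} B. Muckenhoupt.
Hardy's inequality with weights. \emph{Studia Math.} 44 (1972).

\bibitem{OV00} F. Otto and C. Villani.
Generalization of an inequality by Talagrand and links with the logarithmic
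Sobolev inequality. \emph{J. Funct. Anal.} 173 (2000).

\bibitem{Rot85} O. S. Rothaus.
Analytic inequalities, isoperimetric inequalities and logarithmic Sobolev
inequalities. \emph{J. Funct. Anal.} 64 (1985).

\bibitem{Tal96} M. Talagrand.
Transportation cost for Gaussian and other product measures.
\emph{Geom. Funct. Anal.} 6 (1996).

\bibitem{Vil09} C. Villani. \emph{Optimal Transport, Old and New}.
Springer, 2009.

\bibitem{Wan97} F.-Y. Wang.
Logarithmic Sobolev inequalities on noncompact Riemannian manifolds.
\emph{Probab. Theory Related Fields} 109 (1997).

\end{thebibliography}

\end{document}
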